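\documentclass[aps,floatfix,amsmath,nofootinbib,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gluon generalized parton distributions in the full kinematic range and angular momentum in a light-cone spectator model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain all eight leading-twist gluon generalized parton distributions (GPDs) of the proton at arbitrary skewness, in both the DGLAP and the ERBL regions, from a light-cone spectator model with the Brodsky-Huang-Lepage vertex. We prove that they are continuous in $x$ and satisfy positivity together with polynomiality of every Mellin moment. The proof holds for all $t<0$ and requires only that the spectator be heavier than the proton. It also covers a class of wave functions with arbitrary spectator spin. The extension to the ERBL region is unique for $H^g+E^g$ and for the four helicity-flip GPDs, while the other distributions are fixed up to three functions of $D$-term type. Ji's sum rule therefore holds at every skewness. For the minimal spin-1/2 model we also prove $L_z^g<-\av{x}_g/2<-J^g$, independently of the fitted parameters.
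\end{abstract}

\maketitle

\section{Introduction}

Generalized parton distributions (GPDs) correlate the longitudinal momentum of a parton with its transverse position~\cite{Diehl03}, and their moments give the angular momentum of quarks and gluons~\cite{Ji}. Exclusive reactions probe them at nonzero skewness $\xi$, where the range of $x$ splits into the DGLAP region $|x|>|\xi|$ and the ERBL region $|x|<|\xi|$. A consistent model must meet two constraints. Positivity~\cite{Pob02} restricts the DGLAP region and is automatic for an overlap of light-cone wave functions~\cite{DFJK,BDH}. Polynomiality of the Mellin moments expresses Lorentz covariance and involves both regions.

Tan and Lu~\cite{TanLu} calculated five gluon GPDs at $\xi=0$ and found $J^g=0.190$. They used the gluon-spectator model of Ref.~\cite{LuMa}, with the Brodsky-Huang-Lepage (BHL) vertex~\cite{BHL}. Chakrabarti \textit{et al.}~\cite{Chak} later treated $\xi\neq0$ with the same spin structure and an AdS/QCD wave function, in the DGLAP region only. Skewed gluon GPDs have also been obtained from a light-front Hamiltonian~\cite{BLFQ1,BLFQ2}, where the truncation of Fock space limits access to the ERBL region~\cite{Review}. Other approaches parametrize the ERBL region separately~\cite{Kriesten}, or generate the skewness from a profile function~\cite{Rad}, which does not guarantee positivity.

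There are general methods for continuing an overlap into the ERBL region. Pobylitsa~\cite{Pob03} found representations that obey both constraints. Hwang and M\"uller~\cite{HM,MH} built quark models of this kind from wave functions of a special form, and ordinary exponential wave functions were argued to be unsuitable~\cite{Mul15}. Chouika \textit{et al.}~\cite{Chouika} inverted the Radon transform numerically, with a Gaussian wave function among their examples. Following Refs.~\cite{MS,KMP}, M\"uller~\cite{Mul17} derived a contour integral that maps the DGLAP region to the ERBL region, assuming that the overlap is analytic and decays at complex momentum fractions. These assumptions can fail: in his AdS/QCD example for a spinless hadron, the wave function had to be modified and a cutoff-dependent subtraction was needed.

In this work we prove that the model of Ref.~\cite{TanLu} has a covariant extension with its vertex and parameters unchanged, and we give that extension for all eight GPDs. We use a symmetrized form of M\"uller's map. The new steps are a bound on the BHL overlap at complex momentum fractions, and a proof that this bound implies polynomiality without any assumption of decay. To our knowledge, both constraints have not previously been established for the complete set of gluon GPDs in a wave-function model of the proton.

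Section~\ref{S2} fixes the conventions and states the constraints. Section~\ref{S3} evaluates the overlap at nonzero skewness. Section~\ref{S4} constructs the ERBL region and proves its properties. Section~\ref{S5} treats the angular momentum, and Sec.~\ref{S6} concludes.

\section{Definition and properties of the gluon GPDs}\label{S2}

For a proton of mass $M$ we set $P=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$ and $\xi=-\Delta^+/(2P^+)$. We use the GPDs defined in Eqs.~(25) and (28) of Ref.~\cite{Diehl01}. They are $x$ times those of Ref.~\cite{TanLu}, so that $H^g(x,0,0)=xf_1^g(x)$ and $\tilde H^g(x,0,0)=xg_1^g(x)$.

Let $A_{\lambda's_g',\lambda s_g}$ be the gluon correlator projected on proton helicities $\lambda,\lambda'$ and gluon helicities $s_g,s_g'$. We orient $P^+\bm\Delta_T-\Delta^+\bm P_T$ along the positive 1-axis, and put $d=\sqrt{t_0-t}/(2M)$ with $t_0=-4M^2\xi^2/(1-\xi^2)$. Equations~(21) and (32) of Ref.~\cite{Diehl01} then read
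\begin{align}
A_{\pm+,\pm+}&=\frac{\sqrt{1-\xi^2}}{2}\Big[H^g\pm\tilde H^g-\frac{\xi^2}{1-\xi^2}(E^g\pm\tilde E^g)\Big],\qquad
A_{\mp+,\pm+}=\pm\frac d2(E^g\pm\xi\tilde E^g),\nonumber\\
A_{\pm+,\pm-}&=\sqrt{1-\xi^2}\,d^2\Big[\tilde H^g_T+\frac{1\mp\xi}{2}(E^g_T\pm\tilde E^g_T)\Big],\qquad
A_{-+,+-}=-(1-\xi^2)\,d^3\tilde H^g_T,\nonumber\\
A_{++,--}&=d\,\big[(1-\xi^2)(H^g_T+d^2\tilde H^g_T)-\xi^2E^g_T+\xi\tilde E^g_T\big].\label{amp}
\end{align}

All GPDs are even in $x$ except $\tilde H^g$ and $\tilde E^g$, which are odd. All are even in $\xi$ except $\tilde E_T^g$, which is odd. Hence every member $G$ of the set
\begin{align}
\mathcal G=\{H^g,\ E^g,\ x\tilde H^g,\ \xi\tilde E^g,\ H^g_T,\ E^g_T,\ \tilde H^g_T,\ \xi\tilde E^g_T\}
\end{align}
obeys $G(-x,-\xi)=G(x,\xi)$. In terms of this set, polynomiality~\cite{Diehl03,ChenJi} states that
\begin{align}
\int_{-1}^1dx\,x^jG(x,\xi,t)=\sum_{\substack{0\le k\le j+2\\ j-k\ \mathrm{even}}}g_{jk}(t)\,\xi^k,\qquad j=0,1,2,\dots,\label{poly}
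\end{align}
where the term $k=j+2$ is absent for $H^g+E^g$ and for the four helicity-flip members. The moments of $\xi\tilde E^g$ and $\xi\tilde E_T^g$ vanish at $\xi=0$, so they remain polynomials after division by $\xi$.

The positivity bounds~\cite{Pob02} express that, for $x>|\xi|$, the amplitudes $A$ are scalar products of the states left after a gluon is removed. They hold for any overlap of wave functions, whatever values are assigned in the ERBL region.

\section{Gluon GPDs in the overlap representation at nonzero skewness}\label{S3}

The proton consists of a massless gluon and a spectator of mass $M_X>M$. The fit used in Ref.~\cite{TanLu}, with $M_X=0.943$ GeV and $M=0.938$ GeV, meets this condition. Write $\bar x=1-x$ and $w=x\bar x$, and let $k=k_T^1+ik_T^2$ be the transverse momentum of the gluon. The wave functions are
\begin{align}
\psi^\lambda_{s_gs_X}=\sqrt{\frac2x}\,R^\lambda_{s_gs_X}\,\chi,\qquad
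\chi=\frac{N_\lambda\, e^{-\mathcal M^2/(2\beta_1^2)}}{w\,(\mathcal M^2-M^2)},\qquad
\mathcal M^2=\frac{|k|^2+xM_X^2}{w},
\end{align}
where $N_\lambda$ and $\beta_1$ are constants. With $\mu=x(\bar xM-M_X)$, the nonzero spin factors are\footnote{Reference~\cite{TanLu} keeps the orientation of $k$ used in Ref.~\cite{BHMS}, where it is the momentum of the fermion. We reverse it to match Eq.~(\ref{amp}) and the kinematics below. Our results at $\xi=0$ agree with the final expressions of Ref.~\cite{TanLu}, signs included.}
\begin{align}
R^\uparrow_{+1+\frac12}&=k^*,& R^\uparrow_{+1-\frac12}&=\mu,& R^\uparrow_{-1+\frac12}&=-\bar xk,\nonumber\\
R^\downarrow_{-1-\frac12}&=-k,& R^\downarrow_{-1+\frac12}&=\mu,& R^\downarrow_{+1-\frac12}&=\bar xk^*.\label{min}
\end{align}
We call this the minimal model. Our proofs apply to the larger class
\begin{align}
R^\lambda_{s_gs_X}\to R^\lambda_{s_gs_X}+\bar x\,Q^\lambda_{s_gs_X}(x,k,k^*).\label{gen}
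\end{align}
Here $s_X$ may also run over the states of further spectators of any half-integer spin, for which the first term is zero. The $Q$ are polynomials with real coefficients that vanish at $x=k=0$. They respect light-cone parity and conserve $J_z$, so that a monomial $k^mk^{*m'}$ has $m-m'=\lambda-s_g-s_X$. This class includes spin-3/2 spectators, which Ref.~\cite{TanLu} leaves out.

For $x>|\xi|$, the incoming and outgoing gluons have momentum fractions $x_{1,2}=(x\pm\xi)/(1\pm\xi)$. The overlap formula~\cite{DFJK}, with the color factor $C_F=4/3$ of Ref.~\cite{TanLu}, is
\begin{align}
A_{\lambda's_g',\lambda s_g}=C_F\sqrt{x^2-\xi^2}\sum_{s_X}\int\frac{d^2k_1}{16\pi^3}\,
\psi^{\lambda'*}_{s_g's_X}(x_2,k_1+\delta)\,\psi^\lambda_{s_gs_X}(x_1,k_1),
\end{align}
where
\begin{align}
\delta=\frac{2Md\,(1-x)}{\sqrt{1-\xi^2}},\qquad \delta^2=-t\,\bar x_1\bar x_2-M^2x_{12}^2,\qquad x_{12}=x_1-x_2.
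\end{align}

To perform the transverse integral, set $\nu=M_X^2-M^2>0$, $\Lambda_i=\nu x_i+M^2x_i^2$ and $\sigma_0=1/(2\beta_1^2)$. Then
\begin{align}
\chi(x_i,k_i)=N_\lambda e^{-\sigma_0M^2}\int_{\sigma_0/w_i}^\infty da_i\,e^{-a_i(|k_i|^2+\Lambda_i)}.
\end{align}
With $a=a_1+a_2$ and $z_i=a_i/a$, we substitute $k_1=\ell-z_2\delta$ and $k_2=\ell+z_1\delta$. The Gaussian average over $\ell$ replaces $|\ell|^{2m}$ by $m!/a^m$ and removes all other monomials in $\ell,\ell^*$. Every overlap thus takes the form
\begin{align}
\av f=\mathcal N\int_{\sigma_0/w_1}^\infty\! da_1\int_{\sigma_0/w_2}^\infty\! da_2\,\frac{e^{-\Phi}}{a}\,f,\qquad
\mathcal N=\frac{C_FN_\lambda^2}{8\pi^2}\,e^{-M^2/\beta_1^2},\label{bra}
\end{align}
where, with $S=a_1x_1+a_2x_2$,
\begin{align}
\Phi=a_1\Lambda_1+a_2\Lambda_2+\frac{a_1a_2}{a}\,\delta^2
=\nu S+M^2\frac{S^2}{a}-t\,\bar x_1\bar x_2\,\frac{a_1a_2}{a}.\label{Phi}
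\end{align}

By $J_z$ conservation, each amplitude contains a factor $\delta^n$ with $n=|\lambda-s_g-\lambda'+s_g'|$. We remove it by defining
\begin{align}
&(A_{++,++},\,A_{-+,-+},\,A_{-+,++},\,A_{++,-+},\,A_{++,--},\,A_{++,+-},\,A_{-+,--},\,A_{-+,+-})\nonumber\\
&\qquad=\sqrt{1-\xi^2}\;(B_1,\,B_2,\,\delta B_3,\,-\delta B_4,\,\delta B_5,\,\delta^2B_6,\,\delta^2B_7,\,\delta^3B_8).
\end{align}
Let $\Sigma=\bar x_1+\bar x_2=2(1-x)/(1-\xi^2)$, so that $x_{12}=\xi\Sigma$. Solving Eq.~(\ref{amp}) gives
\begin{align}
H^g&=B_1+B_2+M\xi x_{12}(B_3+B_4),& E^g&=2M(1-x)(B_3+B_4),\nonumber\\
\tilde H^g&=B_1-B_2+Mx_{12}(B_3-B_4),& \xi\tilde E^g&=2M(1-x)(B_3-B_4),\nonumber\\
H^g_T&=M\Sigma\,[B_5+\delta^2B_8+Mx_{12}(B_7-B_6)],& \tilde H^g_T&=-4M^3\Sigma\,\bar x_1\bar x_2B_8,\nonumber\\
E^g_T+\tilde E^g_T&=4M^2\Sigma\,\bar x_2(B_6+M\Sigma B_8),& E^g_T-\tilde E^g_T&=4M^2\Sigma\,\bar x_1(B_7+M\Sigma B_8).\label{gpd}
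\end{align}
By reality and parity, the exchange $x_1\leftrightarrow x_2$ swaps $B_3\leftrightarrow B_4$ and $B_6\leftrightarrow B_7$ and leaves the other $B$'s unchanged. This gives the required symmetry in $\xi$. The expressions depend only on $\delta^2$, and they also provide the continuation to $t_0<t<0$.

In the minimal model, with $K=1/a-z_1z_2\delta^2$, we find
\begin{align}
B_1&=\av{K+\mu_1\mu_2},& B_2&=\bar x_1\bar x_2\av K,& B_3&=\mu_1\bar x_2\av{z_1},& B_4&=\mu_2\bar x_1\av{z_2},\nonumber\\
B_5&=\av{\mu_1z_1+\mu_2z_2},& B_6&=\bar x_1\av{z_1z_2},& B_7&=\bar x_2\av{z_1z_2},& B_8&=0.\label{B}
\end{align}
In this model $\tilde H^g_T=\tilde E^g_T=0$ at every skewness. At $\xi=0$ we recover the five distributions of Ref.~\cite{TanLu}. They obey $E^g=(1-x)H_T^g$, as in Ref.~\cite{Chak}. In the class (\ref{gen}), $\tilde H_T^g$ need not vanish. For example, $Q^\uparrow_{-1-\frac12}=k^2/M$ and $Q^\downarrow_{+1+\frac12}=k^{*2}/M$ give $B_8=\bar x_1\bar x_2\av{z_1z_2}/M$.

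\section{Gluon GPDs in the ERBL region}\label{S4}

We introduce
\begin{align}
r_{1,2}=\frac{x_{1,2}}{\bar x_{1,2}}=\frac{x\pm\xi}{1-x},
\end{align}
and denote by $\hat G(r_1,r_2)$ the DGLAP expression (\ref{gpd}) in these variables, at fixed $t$. For $|x|<|\xi|$ we define each $G\in\mathcal G$ by
\begin{align}
G(x,\xi,t)=\frac1\pi\int_{-\infty}^\infty d\tau\,
\frac{\hat G\big(i\tau(x+\xi),\,i\tau(x-\xi)\big)}{[1-i\tau(1-x)]\,[1+i\tau(1+x)]},\label{erbl}
\end{align}
and for $x<-|\xi|$ we use $G(x,\xi)=G(-x,-\xi)$. Formally, Eq.~(\ref{erbl}) is the $s=1/2$ case of Eq.~(4.22) of Ref.~\cite{Mul17} plus its image under $(x,\xi)\to(-x,-\xi)$. The sum has a kernel that falls like $\tau^{-2}$, which is what allows $\hat G$ to grow.

Our main result is the following. \textit{For every model in the class (\ref{gen}) with $M_X>M$, and for all $t<0$ and $|\xi|<1$, the integral (\ref{erbl}) converges and the $j$th moment of each $G\in\mathcal G$ is a polynomial in $\xi$ of degree at most $j$. For $\xi\ne0$, each $G$ is continuous on $-1<x<1$.} Positivity holds because the DGLAP region is unchanged.

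In the proof, $c$ and $C$ denote positive constants that depend only on the model and on $t$.

\subsection{Continuation of the overlap}

The arguments of $\hat G$ in Eq.~(\ref{erbl}) lie on the edges of the set
\begin{align}
\Omega=\{r_{1,2}=\rho\,e^{\pm\eta}:\ \rho>0,\ |\im\eta|\le\pi/2\}.
\end{align}
On $\Omega$ we have $\re r_i\ge0$, so $x_i=r_i/(1+r_i)$, $\bar x_i=1/(1+r_i)$ and $1-x=2/(2+r_1+r_2)$ have modulus at most one. Also, $1/w_i=2+r_i+1/r_i$ has real part at least 2.

We continue Eq.~(\ref{bra}) by putting $a_i=\sigma_i/w_i$ with real $\sigma_i\ge\sigma_0$. With $\sigma=\sigma_1+\sigma_2$, this gives $S=\sigma+\sigma_1r_1+\sigma_2r_2$, $\re S\ge\sigma$ and $\re a\ge2\sigma$. We first show that
\begin{align}
\re\Phi\ge\nu\sigma\qquad\text{on }\Omega.\label{pos}
\end{align}

It suffices to show that the last two terms in the second form of Eq.~(\ref{Phi}) have nonnegative real parts. The last term is $-t\,(1/a_1'+1/a_2')^{-1}$, where
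\begin{align}
a_{1,2}'=\bar x_1\bar x_2\,a_{1,2}=\sigma_{1,2}\Big(\frac1{1+r_{2,1}}+\frac1{r_{1,2}+\rho^2}\Big).\label{aprime}
\end{align}
Both $a_i'$ have positive real part, and therefore so does this term.

For the term $M^2S^2/a$, consider $a/S^2$ at fixed $\rho$. It is holomorphic in the strip $|\im\eta|\le\pi/2$ and tends to zero uniformly as $|\re\eta|\to\infty$. On the edge $r_1=i\rho_1$, $r_2=-i\rho_2$ we have $S=\sigma+iu$ and $a=2\sigma+i(u+v)$, with $u=\sigma_1\rho_1-\sigma_2\rho_2$ and $v=\sigma_2/\rho_2-\sigma_1/\rho_1$. Hence
\begin{align}
|S|^4\,\re\frac{a}{S^2}=2\sigma(\sigma^2+uv)=2\sigma\sigma_1\sigma_2\frac{(\rho_1+\rho_2)^2}{\rho_1\rho_2}>0.
\end{align}
The other edge is the complex conjugate. By the minimum principle for harmonic functions, $\re(a/S^2)\ge0$ in the whole strip. This proves Eq.~(\ref{pos}).

We next bound the numerator $f$ in $\hat G=\av f$, for $G\in\mathcal G$ and also for $G=\tilde H^g$. Let $\omega=\max|\bar x_i|$ and $Z=\max|z_i|\ge1/2$. Then $|\Sigma|,|x_{12}|\le2\omega$ and $|\delta^2|\le C\omega^2$. Moreover $|\xi|\le2/\omega$, because $1\pm\xi=(1-x)/\bar x_{1,2}$. By Eq.~(\ref{gpd}), $\hat G$ is therefore a combination, with bounded coefficients, of
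\begin{align}
B_1,\ B_2,\ B_3,\ B_4,\ \omega B_5,\ \omega B_6,\ \omega B_7,\ \omega^2B_8.
\end{align}

In the overlap, every power of $\delta$ comes with one factor $z_i$. After $\delta^n$ is removed, a monomial is thus bounded by $CZ^n(\omega Z)^{2m}$ for some $m\ge0$. For $n\ge1$ it carries a further factor $\bar x_1$ or $\bar x_2$, the only exception being $B_5$ in Eq.~(\ref{B}). In addition, the outgoing spin factor vanishes at $x_2=k_2=0$, so every monomial contains $x_2$, $z_1$ or $1/a$. Consequently there is an integer $p$ such that, whenever $|a|\ge4\sigma_0$,
\begin{align}
|f|\le C(1+\omega Z)^p,\qquad |f|\le C\big(|x_2|+|z_1|+|a|^{-1}\big)Z^p.\label{num}
\end{align}

Finally, $|a|\ge2\sigma_1=2|w_1a_1|$ and $|w_1|\le1/2$ imply $|a_2|\le|a|+|a_1|\le|a|/|w_1|$, and the same holds with $1\leftrightarrow2$. With $W=\max|w_i|$ we obtain
\begin{align}
Z\le\frac1W,\qquad |w_1w_2a|\ge\sigma_0W^2,\qquad \frac1{|a|}\le\frac{|r_2|}{\sigma_0|w_1|},\qquad |z_1|\le\frac{\sigma_1|r_2|}{\sigma_0|w_1|^2}.
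\end{align}
Together with Eq.~(\ref{pos}), these show that the $\sigma_i$ integrals converge locally uniformly on $\Omega$. Thus $\hat G$ is continuous on $\Omega$ and holomorphic in $\eta$ inside the strip, and
\begin{align}
|\hat G|\le CW^{-p-2},\qquad |\hat G|\le C\,|r_2|\,|w_1|^{-p-4}.\label{crude}
\end{align}

\subsection{A uniform bound}

The estimates (\ref{crude}) are too weak to make Eq.~(\ref{erbl}) converge. We now prove
\begin{align}
|\hat G|\le C\mathcal L,\qquad \mathcal L=1+\big|\ln|r_1|\big|+\big|\ln|r_2|\big|,\qquad\text{on }\Omega.\label{log}
\end{align}
Fix a small number $h>0$, depending on the model and on $t$. If either $|r_i|$ lies in $[h,1/h]$, then $W\ge c$ and Eq.~(\ref{crude}) is enough.

Three cases remain. At fixed $\rho$, each restricts $\re\eta$ to an open interval. In each case we choose integration paths that depend holomorphically on $\eta$ and reduce to those of Eq.~(\ref{bra}) for real $\eta$. The estimates below give locally uniform convergence, so the new integral equals $\hat G$ by the identity theorem.

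\textit{Case 1: $|r_1|,|r_2|<h$.} Take $a_i=\sigma_0/w_i+v_ir_i^{-1/2}$ with $v_i\ge0$. Put $b_i=v_i|r_i|^{-1/2}$, $b=b_1+b_2$ and $U=|r_1|b_1+|r_2|b_2\le hb$. The phases of $r_i^{-1/2}$, $x_ir_i^{-1/2}$ and $\bar x_1\bar x_2r_i^{-1/2}$ all lie in $[-\pi/3,\pi/3]$. Using Eq.~(\ref{aprime}) at $v_i=0$, we get
\begin{align}
\re a\ge4\sigma_0+\frac b2,\qquad \re S\ge\frac U4,\qquad |S|\le4\sigma_0+U,\qquad \re a_i'\ge c(1+b_i).
\end{align}
It follows that $|S^2/a|\le8\sigma_0+4hU$, and that
\begin{align}
\re\Big(\bar x_1\bar x_2\frac{a_1a_2}{a}\Big)=|z_2|^2\,\re a_1'+|z_1|^2\,\re a_2'\ge c\,(Z^2+\min b_i).
\end{align}
Since $t<0$, choosing $32hM^2<\nu$ gives $\re\Phi\ge c(U+Z^2+\min b_i)-C$. The factor $e^{-cZ^2}$ absorbs the numerator, leaving
\begin{align}
|\hat G|\le C\int_0^\infty\! db_1db_2\,\frac{e^{-cU-c\min b_i}}{1+b}
\le C\sum_i\int_0^\infty\! db_i\,\frac{e^{-c|r_i|b_i}}{1+b_i}\le C\mathcal L.
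\end{align}

\textit{Case 2: $|r_1|,|r_2|>1/h$.} Take $a_i=\sigma_0/w_i+b_i$ with $b_i\ge0$ and $b=b_1+b_2$. Then $\re a\ge4\sigma_0+b$ and $\omega\le h$. Suppose that $\omega=|\bar x_2|$; the other possibility is symmetric. We have $|a_2|\le2\sigma_0/\omega+b$, so $\omega|z_2|\le1$ and $\omega Z\le2$. Hence $f$ is bounded and
\begin{align}
|a_1a_2\delta^2/a|=|a_2z_1\delta^2|\le C(1+hb),
\end{align}
with $C$ independent of $h$. Furthermore, $\Lambda_i/w_i=\nu+M_X^2r_i$ has positive real part, and $\Lambda_i=M_X^2+O(h)$. For small $h$, the first form of Eq.~(\ref{Phi}) gives $\re\Phi\ge cb-C$. Thus $\hat G$ is bounded.

\textit{Case 3: $|r_1|>1/h$ and $|r_2|<h$, or the mirror configuration.} Take $a_1=\sigma_0/w_1+b$ with $b\ge0$, and keep $a_2=\sigma_2/w_2$. Since $\im(1/w_i)=(|r_i|-|r_i|^{-1})\sin\arg r_i$, the numbers $a_1$ and $a_2$ lie in the same closed quadrant. Therefore $|a|\ge\max|a_i|$ and $Z\le1$. Here $\delta^2=-M^2+O(h)$, so
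\begin{align}
\re\frac{\partial\Phi}{\partial b}=\re(\Lambda_1+z_2^2\delta^2)\ge M_X^2-M^2-O(h)\ge\frac\nu2.
\end{align}
Applying Eq.~(\ref{pos}) at $b=0$ yields $\re\Phi\ge\nu\sigma_2+\nu b/2$. As $|da_2/a|\le d\sigma_2/\sigma_2$, the integral is bounded.

This completes the proof of Eq.~(\ref{log}). The denominator in Eq.~(\ref{erbl}) has real part $1+\tau^2(1-x^2)$, so that integral converges absolutely. It is real, because $\tau\to-\tau$ conjugates the integrand. It also inherits the symmetries in $x$ and $\xi$ listed in Sec.~\ref{S2}.

\subsection{Polynomiality}

The argument uses only that $\hat G$ is continuous on $\Omega$, holomorphic in $\eta$, and bounded as in Eq.~(\ref{log}).

Consider first a pure power $\hat G=r_1^{-s_1}r_2^{-s_2}$ with $\re s_i=1/4$, and put $s=s_1+s_2$. For $-1<x<1$ define
\begin{align}
G^>(x,\xi)=\frac{\Gamma(s)}{\Gamma(s_1)\Gamma(s_2)}\int_0^\infty du_1du_2\,u_1^{s_1-1}u_2^{s_2-1}\,\delta_D(1-u_1r_1-u_2r_2),
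\end{align}
where $\delta_D$ is the Dirac function. This is a double-distribution representation of the type used in Ref.~\cite{Pob03}. It vanishes for $x<-|\xi|$, and by Euler's beta integral it equals $\hat G$ for $x>|\xi|$. For $r_1>0>r_2$ the beta integral gives
\begin{align}
G^>=\frac{\sin\pi s_1}{\sin\pi s}\,r_1^{-s_1}|r_2|^{-s_2}
=\frac1{2\pi}\int_{-\infty}^\infty\frac{d\tau}{1-i\tau}\,\hat G(i\tau r_1,i\tau r_2).
\end{align}
The second equality follows from $\int_0^\infty d\tau\,\tau^{-s}/(1\mp i\tau)=\pm i\pi e^{\mp i\pi s/2}/\sin\pi s$. By symmetry, the integral form also holds for $r_2>0>r_1$.

Rescale $\tau\to(1-x)\tau$ in $G^>(x,\xi)$ and $\tau\to-(1+x)\tau$ in $G^>(-x,-\xi)$. The two kernels add up to that of Eq.~(\ref{erbl}), so $G(x,\xi)=G^>(x,\xi)+G^>(-x,-\xi)$ in all regions.

The Dirac function fixes $x$ at $X=[1-\xi(u_1-u_2)]/(1+u_1+u_2)$. Therefore
\begin{align}
m_j(\xi)\equiv\int_{-1}^1dx\,x^jG^>
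=\frac{\Gamma(s)}{\Gamma(s_1)\Gamma(s_2)}\int_0^\infty du_1du_2\,\frac{u_1^{s_1-1}u_2^{s_2-1}}{1+u_1+u_2}\,X^j(1-X).
\end{align}
This converges absolutely and is a polynomial in $\xi$ of degree at most $j+1$. The moment of $G$ is $m_j(\xi)+(-1)^jm_j(-\xi)$, in which $\xi^{j+1}$ cancels. The claim thus holds for pure powers.

For general $\hat G$ and $0<\epsilon\le1$, define
\begin{align}
F_\epsilon=\hat G\,e^{-\epsilon(\ln^2r_1+\ln^2r_2)},\qquad
\hat G_\epsilon(r_1,r_2)=\int_{\mathbb R^2}\frac{d^2y}{\pi}\,e^{-y_1^2-y_2^2}\,F_\epsilon(r_1e^{\epsilon y_1},r_2e^{\epsilon y_2}).
\end{align}
The rescalings preserve $\Omega$. The functions $\hat G_\epsilon$ are continuous on $\Omega$ and holomorphic in $\eta$. They obey Eq.~(\ref{log}) uniformly in $\epsilon$ and tend to $\hat G$ pointwise as $\epsilon\to0$.

For positive $r_i$, $\hat G_\epsilon$ is the convolution, in $\ln r_i$, of a Gaussian with a function of Gaussian decay. Its double Mellin transform on $\re s_i=1/4$ therefore decays like a Gaussian in $\im s_i$. Mellin inversion writes $\hat G_\epsilon$ as a superposition of the pure powers above, and the identity theorem extends this representation to $\Omega$. The absolute integrals over $x$ and $\tau$ for a pure power grow at most exponentially in $|\im s_i|$, so the integrations can be interchanged. Hence the $j$th moment of $G_\epsilon$ is a polynomial of degree at most $j$.

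At fixed $\xi$, Eq.~(\ref{log}) bounds $|G_\epsilon|$ by a constant times $1+|\ln|x^2-\xi^2||+|\ln(1-|x|)|$. By dominated convergence, the moments of $G_\epsilon$ tend to those of $G$ for every $|\xi|<1$. A pointwise limit of polynomials of degree at most $j$ is again such a polynomial. This proves polynomiality.

As an elementary check, take $\hat G=\bar x_1\bar x_2=(1-x)^2/(1-\xi^2)$ with $\xi>0$. Evaluating Eq.~(\ref{erbl}) by residues gives $G=(\xi-x^2)/[\xi(1+\xi)]$ in the ERBL region, and $\int_0^1dx\,G=1/3$ for every $\xi$.

The domination still works if $\mathcal L$ is replaced by $\prod_i(|r_i|^\gamma+|r_i|^{-\gamma})$ with $0<\gamma<1/2$. Positivity and polynomiality therefore persist if $\chi$ is multiplied by a Regge factor $x^{-\alpha}$ with $0\le\alpha<1/2$.

\subsection{Continuity and uniqueness}

Let $\xi>0$. Inside the ERBL region, $G$ is continuous by dominated convergence. As $x\to\xi$ from above, $r_2\to0$ and the second bound in Eq.~(\ref{crude}) gives $G\to0$.

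For $x=\xi-\varepsilon$, put $\kappa=1/(2p+10)$ and split the integral (\ref{erbl}). On $\varepsilon^\kappa\le|\tau|\le\varepsilon^{-\kappa}$, Eq.~(\ref{crude}) gives $\hat G=O(\varepsilon^{1-(p+5)\kappa})=O(\varepsilon^{1/2})$. By Eq.~(\ref{log}), the remaining values of $\tau$ contribute $O(\varepsilon^\kappa|\ln\varepsilon|)$. Thus $G$ tends to zero from both sides of $x=\xi$, and by symmetry also at $x=-\xi$. This completes the proof of the main result.

Recovering $\tilde H^g$ from $x\tilde H^g$ needs one more step at $x=0$. With $u=x/\xi$, Eq.~(\ref{erbl}) becomes
\begin{align}
\tilde H^g(u\xi,\xi,t)=\frac1\pi\int_{-\infty}^\infty d\tau\,
\frac{i\tau\,\hat{\tilde H}^g\big(i\tau(u+1),i\tau(u-1)\big)}{(1+i\tau u)\,[\tau^2+\xi^2(1+i\tau u)^2]}.
\end{align}
This is $O(\ln^2|u|)$ as $u\to0$, hence integrable. We can make it continuous by subtracting the same expression at a fixed reference value $\xi_0\in(0,1)$. The difference of the kernels is $O(\tau^{-2})$ uniformly in $u$, so dominated convergence applies. The subtracted term is an odd function of $x/|\xi|$ that vanishes at $x=\pm\xi$, and it affects only the allowed coefficient $g_{j,j+2}$ in Eq.~(\ref{poly}). With this choice, all eight GPDs are continuous in $x$.

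By Eq.~(\ref{log}), our solution obeys $\int_{|x|<|\xi|}dx\,|G|\to0$ as $\xi\to0$. This condition excludes terms concentrated at $x=0$ at zero skewness. Consider another extension of the same overlap that obeys this condition and Eq.~(\ref{poly}). The difference is supported in $|x|\le|\xi|$, so its $j$th moment is $o(|\xi|^j)$. Only the power $\xi^{j+2}$ can then remain. A function of compact support is determined by its moments, so the difference has the form
\begin{align}
\theta(|\xi|-|x|)\,|\xi|\,D_G(x/\xi,t).
\end{align}
It vanishes for $H^g+E^g$ and for the four helicity-flip GPDs. Exactly three functions are left free: the $D$-term~\cite{PW}, $D_H=-D_E$, and its analogues for $x\tilde H^g$ and $\xi\tilde E^g$.

\section{Results for the gluon angular momentum}\label{S5}

The case $j=0$ of our result gives Ji's sum rule~\cite{Ji} at arbitrary skewness:
\begin{align}
\frac12\int_0^1dx\,[H^g+E^g](x,\xi,t)=\frac12\int_0^1dx\,[H^g+E^g](x,0,t)\equiv J^g(t).
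\end{align}
The left side includes the ERBL region and is free of the $D$-term ambiguity.

We now specialize to the minimal model at $\xi=0$. There $\delta^2\ge0$ and $|K|e^{-az_1z_2\delta^2}\le1/a$, so the limit $t\to0$ may be taken under the integrals. Let $\mathcal E_n=\int_1^\infty dy\,y^{-n}e^{-y\Lambda/(w\beta_1^2)}$. At $t=0$, Eq.~(\ref{bra}) gives $\av1=\mathcal N\mathcal E_2/\Lambda$ and $\av{1/a}=\mathcal N(\mathcal E_1-\mathcal E_2)$. Therefore
\begin{align}
xf_1^g(x)&=\mathcal N\big[(1+\bar x^2)(\mathcal E_1-\mathcal E_2)+\mu^2\mathcal E_2/\Lambda\big],\nonumber\\
xg_1^g(x)&=\mathcal N\big[(1-\bar x^2)(\mathcal E_1-\mathcal E_2)+\mu^2\mathcal E_2/\Lambda\big],\nonumber\\
E^g(x,0,0)&=2\mathcal NM\bar x^2\mu\,\mathcal E_2/\Lambda.
\end{align}

Since $\mu<0$, we have $E^g(x,0,0)<0$, and hence $J^g<\av x_g/2$ with $\av x_g=\int_0^1dx\,xf_1^g$. Since $\mathcal E_1>\mathcal E_2>0$ and $(1-\bar x^2)/x=1+\bar x>1+\bar x^2$, we also have $g_1^g(x)>xf_1^g(x)$. Hence $\Delta G=\int_0^1dx\,g_1^g>\av x_g$. The kinetic orbital angular momentum $L_z^g=J^g-\Delta G$~\cite{LL} thus obeys
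\begin{align}
L_z^g<-\frac12\av x_g<-J^g\label{ineq}
\end{align}
for all $N_\lambda\neq0$, $\beta_1>0$ and $M_X>M$. The same inequalities hold for the integrands at every $x$. In particular, this proves the negative sign of $L_z^g(x)$ that was observed numerically in Ref.~\cite{TanLu}.

The values $J^g=0.190$ and $L_z^g=-0.123$ quoted in Ref.~\cite{TanLu} do not satisfy Eq.~(\ref{ineq}). The formula for $L_z^g$ printed in that preprint subtracts $\Delta G/2$ instead of $\Delta G$. If its numbers are read with that formula, they imply $\Delta G\simeq0.63$ and $J^g-\Delta G\simeq-0.44$. This is close to the value $-0.42$ of Ref.~\cite{Chak}, and would remove the apparent disagreement between the two models. These figures follow by arithmetic from the published values; we have carried out no numerical integration.

\section{Conclusion}\label{S6}

We extended the light-cone gluon-spectator model from five GPDs at $\xi=0$ to all eight leading-twist GPDs for $|x|<1$, $|\xi|<1$ and $t<0$. Equations~(\ref{gpd}) and (\ref{erbl}) give them in the DGLAP and ERBL regions. When $M_X>M$, the BHL overlap grows at most logarithmically at the complex momentum fractions that the extension requires. From this we proved continuity and polynomiality of all moments, while positivity follows from the overlap itself. The result also holds for the spin structures (\ref{gen}), with spectators of any half-integer spin. Ji's sum rule holds at every skewness, and the minimal model obeys the bound (\ref{ineq}).

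Two limitations remain. The three functions of $D$-term type, and with them the gluon gravitational form factor $D^g(t)$, are not determined by the two-body overlap. In addition, the distributions vanish at $x=\pm\xi$ at the model scale, so the imaginary parts of leading-order gluon amplitudes arise only through evolution.

\end{document}
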